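\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{nota}[thm]{Notations}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dlog}{d\log}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\A}{{\mathbb A}}
\newcommand{\sO}{{\mathcal O}}

\begin{document}

\title[Additive Chow groups via lines]{Lines in the degenerate simplex and the Bloch--Esnault theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
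Let $k$ be a field and let
$$Q^n=\Spec\Big(k[t_0,\dotsc,t_n]/(\textstyle\sum t_i)\Big)$$
be the degenerate simplex. Bloch and Esnault identified the additive Chow group $SH^n(k,n)$ of $0$-cycles on $Q^n$ with the absolute K\"ahler forms $\Omega^{n-1}_k$. We give a simpler proof, valid in all characteristics. Except for the transposition of two coordinates, every relation between cycles that we need comes from the Picard group of a line with a modulus of degree at most two. Neither the Nesterenko--Suslin--Totaro theorem nor a Bertini argument is used.
\end{abstract}
\subjclass[2020]{Primary 14C15, 14C35}
\maketitle

\section{Introduction}

This note simplifies the computation by Bloch and Esnault \cite{BE} of the additive Chow groups of $0$-cycles over a field $k$. We start from the example with which they motivate the theory, because it contains nearly all the geometry needed. The Picard group of $\A^1=\Spec k[u]$ relative to the zero scheme of a nonconstant polynomial $M$ is $(k[u]/M)^\times/k^\times$. This group is
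\begin{equation}\label{three}
0\ \text{ for } M=u,\qquad k\ \text{ for } M=u^2,\qquad k^\times\ \text{ for } M=u(1-u).
\end{equation}

Let $Q^n\subset\A^{n+1}$ be the hyperplane $t_0+\dots+t_n=0$. The group $SH^n(k,n)$ consists of $0$-cycles on $Q^n$ away from the faces $t_i=0$, modulo boundaries of curves in $Q^{n+1}$. Away from the faces one has the absolute differential form
\begin{equation}\label{gamma}
\gamma=\frac1{t_0}\sum_{i=1}^n(-1)^i\,\dlog t_1\wedge\dots\wedge\widehat{\dlog t_i}\wedge\dots\wedge\dlog t_n.
\end{equation}

\begin{thm}[Bloch--Esnault]\label{intro}
For every field $k$ and every $n\ge1$, the map $x\mapsto\Tr_{k(x)/k}\gamma(x)$ induces an isomorphism $SH^n(k,n)\cong\Omega^{n-1}_k$.
\end{thm}

This is Theorem 5.2 of \cite{BE}, in the numbering of the 2001 preprint, which we follow throughout. The survey \cite[Theorem 2.1]{BER} records it for characteristic $\ne2$. We need no such restriction.

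The map is well defined by the residue theorem, and the main work is to invert it. In \cite{BE} the inverse is built on the isomorphism $K^M_{n-1}(k)\cong CH^{n-1}(k,n-1)$ of Nesterenko--Suslin and Totaro (\cite{NS}, \cite{T}). Three families of curves then give the vector space structure, one further relation, and the traces for separable extensions. Inseparable points are moved by a Bertini argument. We know of no other proof for these groups. The cubical analogues in \cite{BE2} and \cite{R} concern a different complex and follow the same general plan, see \cite[\S2]{BER}.

Two observations shorten the argument. First, one can parametrize points of $Q^n$ by symbols $\sym{a;z_1,\dotsc,z_{n-1}}$ so that varying any one entry traces out a line. A single lemma on lines (Lemma \ref{line}) then applies with the three moduli of \eqref{three}. The modulus $u$ gives the Steinberg relation, $u^2$ gives additivity and the trace in $a$, and $u(1-u)$ gives multiplicativity and the norm in each $z_i$. Second, for a simple extension $L/k$, separable or not, partial fractions show that $\Omega^{n-1}_L$ is generated by forms $a\dlog z_1\wedge\dots\wedge\dlog z_{n-1}$ with at most one entry outside $k$ (Lemma \ref{gen}). So the same lines account for all closed points. The only substantial result we quote is the residue theorem on a curve, which is used in \cite{BE} as well.

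Several ideas are borrowed. The form $\gamma$, the action $\star$ and the use of residues are from \cite{BE}. So is the line in Lemma \ref{rel}(ii), which goes back to \cite{T}. The derivation in Proposition \ref{phi} is that of \cite[Lemma 4.1]{BE}; see also \cite{C} and \cite[Lemma 4.2]{BK}. Lemma \ref{line} adapts the familiar link between relative Picard groups and homotopies of $0$-cycles (\cite{SV}, \cite[\S2.2]{BER}), and curves lying over lines through the vertex already occur in \cite{BE}. Our parametrization is the usual map from a cube onto a simplex. Lemma \ref{gen} is an additive counterpart of the Bass--Tate method for norms of symbols \cite{BT}.

\section{The additive Chow groups}

\begin{nota}
We fix $n\ge1$ and put $m=n-1$. The face $t_j=0$ of $Q^{n+1}$ is identified with $Q^n$ by deleting $t_j$. A closed point of $Q^n$ is in \emph{good position} if none of its coordinates is zero. An integral closed curve $C\subset Q^{n+1}$ is in good position if no $t_j$ vanishes identically on $C$, and no two of the $t_j$ have a common zero on $C$. In that case $\partial_jC$ is the $0$-cycle on $Q^n$ cut out by $t_j=0$, and $\partial C=\sum_j(-1)^j\partial_jC$.
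\end{nota}

\begin{defn}
$SH^n(k,n)$ is the free abelian group on the closed points of $Q^n$ in good position, modulo the boundaries $\partial C$ of curves in good position. The class of a point $x$ is written $[x]$.
\end{defn}

This is the homology group defined in \cite[\S2]{BE}. Indeed, good position means proper intersection with all faces, which here forces the cycle to avoid the vertex, and $Q^{n-1}$ has no cycles of codimension $n$.

\begin{rmks}
(i) For $c\in k^\times$, the automorphism $t\mapsto t/c$ preserves all faces. It induces an automorphism $c\,\star$ of $SH^n(k,n)$. We put $0\,\star=0$.

(ii) For $L/k$ finite, push-forward of cycles commutes with $\partial$. It gives maps $\tr_{L/k}:SH^n(L,n)\to SH^n(k,n)$, which are transitive in towers.
\end{rmks}

\begin{lem}\label{line}
Let $\ell=(\ell_0,\dotsc,\ell_n):\A^1\to Q^n$ be a nonconstant map whose coordinates are nonzero polynomials in $u$ of degree $\le1$. Suppose that for some index $j$, all $\ell_i$ with $i\ne j$ divide $u$. For $f\in k[u]$ prime to $u\ell_j$, put
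$$[f]_\ell:=\text{class of }\ell_*\Div(f)\text{ in }SH^n(k,n).$$
Then $[fg]_\ell=[f]_\ell+[g]_\ell$, and $[f]_\ell$ depends only on $f$ modulo $u\ell_j$.
\end{lem}

\begin{proof}
The cycle $\ell_*\Div(f)$ is in good position because $f$ is prime to every $\ell_i$. The first assertion is clear. Suppose $f\equiv g$ modulo $u\ell_j$ and $f\ne g$. After cancelling common factors we may assume $f$ and $g$ coprime. Then $q=(f-g)/\ell_j$ is a multiple of $u$ and is prime to $fg$. Consider
$$\Big(\ell_0,\dotsc,\ell_{j-1},\ \frac fq,\ -\frac gq,\ \ell_{j+1},\dotsc,\ell_n\Big):\Spec k[u,q^{-1}]\longrightarrow Q^{n+1}.$$
The two middle coordinates add up to $\ell_j$. Hence the algebra generated by the coordinates contains all the $\ell_i$, and so contains $u$. It also contains $q^{-1}$, since $f$ and $g$ are coprime. The map is thus a closed immersion. Let $C$ be its image.

The $\ell_i$ with $i\ne j$ are units on $C$, and $f$, $g$ have no common zero. So $C$ is in good position and meets at most the faces $j$ and $j+1$. Where one middle coordinate vanishes, the other equals $\ell_j$. Therefore $\partial C=(-1)^j\big(\ell_*\Div(f)-\ell_*\Div(g)\big)$.
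\end{proof}

\begin{lem}\label{rel}
Let $x=(x_0,\dotsc,x_n)\in Q^n(k)$ be in good position.
\begin{itemize}
\item[(i)] If $\sum_{i\in I}x_i=0$ for a nonempty proper subset $I\subset\{0,\dotsc,n\}$, then $[x]=0$.
\item[(ii)] $[(x_1,x_0,x_2,\dotsc,x_n)]=-[x]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $\ell_i=ux_i$ for $i\in I$ and $\ell_i=x_i$ for $i\notin I$, and choose $j\notin I$. Lemma \ref{line} applies with modulus $u$, and gives $[x]=[1-u]_\ell=[1]_\ell=0$.

(ii) The line $(u,x_1,x_0-u,x_2,\dotsc,x_n)$ in $Q^{n+1}$ is in good position and meets only the faces $0$ and $2$. Its boundary is the sum of the two points in question.
\end{proof}

\section{Additive Chow groups and symbols}

The map $z\mapsto z/(z-1)$ is an involution of $k\setminus\{0,1\}$. For $a\in k^\times$ and $z_1,\dotsc,z_m\in k\setminus\{0,1\}$, put $u_i=z_i/(z_i-1)$ and
\begin{equation}\label{point}
p(a;z)=\frac1a\Big(-1,\ 1-u_1,\ u_1(1-u_2),\ \dotsc,\ u_1\cdots u_{m-1}(1-u_m),\ u_1\cdots u_m\Big).
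\end{equation}
For $m=0$ this means $(-1/a,1/a)$. It is a point of $Q^n$ in good position.

\begin{defn}
For $a\in k$ and $z_1,\dotsc,z_m\in k^\times$, the \emph{symbol} $\sym{a;z_1,\dotsc,z_m}\in SH^n(k,n)$ is $0$ if $a=0$ or some $z_i=1$, and is $[p(a;z)]$ otherwise. We write $V_k\subset SH^n(k,n)$ for the subgroup generated by the symbols.
\end{defn}

\begin{lem}\label{rational}
The class of every $k$-rational point in good position lies in $V_k$.
\end{lem}

\begin{proof}
Put $s_i=x_0+\dots+x_i$ for $0\le i\le m$. If some $s_i$ is zero, then $[x]=0$ by Lemma \ref{rel}(i). Otherwise $x$ is the point \eqref{point} with $a=-1/s_0$ and $u_i=s_i/s_{i-1}\ne0,1$.
\end{proof}

\begin{prop}\label{multi}
The symbol is additive in $a$ and multiplicative in each $z_i$. Moreover, let $L/k$ be finite and consider a symbol over $L$.
\begin{itemize}
\item[(i)] If all $z_i$ lie in $k$, then $\tr_{L/k}\sym{a;z}=\sym{\Tr_{L/k}a;z}$.
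\item[(ii)] If all entries other than $z_i$ lie in $k$, then
$$\tr_{L/k}\sym{a;\dotsc,z_i,\dotsc}=\sym{a;\dotsc,N_{L/k}z_i,\dotsc}.$$
\end{itemize}
\end{prop}

\begin{proof}
In each assertion one entry varies and the others are fixed in $k$. We may assume that the fixed entries satisfy $a\ne0$ and $z_h\ne1$, since otherwise all terms vanish. Recall that for nonzero $F\in L[u]$, the push-forward of $\Div(F)$ to $\A^1_k$ is $\Div(N_{L/k}F)$.

Let $a$ vary. The line $\ell(u)=u\cdot p(1;z)$ satisfies Lemma \ref{line} with $j=0$ and modulus $u^2$. We have $\sym{a;z}=[1-au]_\ell$, also for $a=0$. Additivity and (i) follow from the congruences modulo $u^2$
$$(1-au)(1-bu)\equiv1-(a+b)u,\qquad N_{L/k}(1-au)\equiv1-(\Tr_{L/k}a)u.$$

Let $z_i$ vary. Define $\ell(u)$ by writing $u$ for $u_i$ in \eqref{point}. Then $\ell_h$ is constant for $h<i$, $\ell_i$ is a constant times $1-u$, and $\ell_h$ is a constant times $u$ for $h>i$. So Lemma \ref{line} applies with $j=i$ and modulus $u(1-u)$. The polynomial $e_w=w(1-u)+u$ has its zero at $w/(w-1)$ if $w\ne1$, and $e_1=1$. Hence $\sym{a;\dotsc,w,\dotsc}=[e_w]_\ell$ for all $w\ne0$. Evaluating at $u=0$ and $u=1$ gives the congruences modulo $u(1-u)$
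$$e_we_{w'}\equiv e_{ww'},\qquad N_{L/k}(e_w)\equiv e_{N_{L/k}w}.$$
Multiplicativity and (ii) follow.
\end{proof}

Since $c\star\sym{a;z}=\sym{ca;z}$, additivity in $a$ shows that $\star$ makes $V_k$ a $k$-vector space. From now on we omit the $\star$.

\begin{lem}\label{alt}
\begin{itemize}
\item[(i)] A symbol with some $z_i=-1$ is zero.
\item[(ii)] The symbol is alternating in $z_1,\dotsc,z_m$.
\item[(iii)] For $m\ge1$ and $b\in k\setminus\{0,1\}$,
$$\sym{b;b,z_2,\dotsc,z_m}+\sym{1-b;1-b,z_2,\dotsc,z_m}=0.$$
\end{itemize}
\end{lem}

\begin{proof}
We may assume that no $z_h$ equals $1$.

(i) We may assume $2\ne0$ in $k$. Then the symbol is $2\sym{a/2;\dotsc,-1,\dotsc}=\sym{a/2;\dotsc,1,\dotsc}=0$.

(ii) Suppose $a\neq0$ and $z_i+z_{i+1}=1$. Then $u_iu_{i+1}=1$, so the coordinates $t_i$ and $t_{i+1}$ of \eqref{point} add up to zero. By Lemma \ref{rel}(i) the symbol vanishes. This is the Steinberg relation. As in \cite{M}, the identity $-z=(1-z)/(1-z^{-1})$ now gives, showing only two adjacent entries,
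$$\sym{z,-z}=\sym{z,1-z}+\sym{z^{-1},1-z^{-1}}=0.$$
By (i) we get $\sym{z,z}=0$. A multilinear symbol which vanishes whenever two adjacent entries agree is alternating.

(iii) For $a=b$ and $z_1=1/b$ we have $u_1=1/(1-b)$, so the point \eqref{point} is
$$\Big(-\frac1b,\ -\frac1{1-b},\ \frac{y_2}{b(1-b)},\ \dotsc,\ \frac{y_n}{b(1-b)}\Big),$$
where the $y_h$ depend only on $z_2,\dotsc,z_m$. Replacing $b$ by $1-b$ exchanges the first two coordinates. By Lemma \ref{rel}(ii),
$$\sym{b;b^{-1},z_2,\dotsc}+\sym{1-b;(1-b)^{-1},z_2,\dotsc}=0,$$
and (iii) follows by multiplicativity.
\end{proof}

\section{Differential forms}

We now show that the symbols define a surjection $\Omega^m_k\to SH^n(k,n)$.

\begin{prop}\label{phi}
There is a surjective $k$-linear map $\phi_k:\Omega^m_k\to V_k$ with
$$\phi_k(a\dlog z_1\wedge\dots\wedge\dlog z_m)=\sym{a;z_1,\dotsc,z_m}.$$
\end{prop}

\begin{proof}
For $m=0$ this is additivity. For $m\ge1$ put
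$$D(b_1,\dotsc,b_m)=\sym{b_1\cdots b_m;b_1,\dotsc,b_m},$$
with $D=0$ if some $b_i=0$. Fix $b_2,\dotsc,b_m$ and write $D(b)$ for the resulting function of the first variable. Proposition \ref{multi} and Lemma \ref{alt} give, for all $b,b'\in k$,
$$D(bb')=bD(b')+b'D(b),\qquad D(-b)=-D(b),\qquad D(b)+D(1-b)=0.$$
If $s=b+b'\ne0$, the first and third identities yield
$$D(b)+D(b')=s\big(D(b/s)+D(b'/s)\big)+(b/s+b'/s)D(s)=D(s).$$
The case $s=0$ is the second identity. So $D$ is a derivation in the first variable. By Lemma \ref{alt}(ii), $D$ is skew-symmetric and vanishes when two arguments agree. In particular it is a derivation in each variable. By the universal property of $\Omega^1_k$, there is a linear map on $\Omega_k^m=\bigwedge^m\Omega^1_k$ sending $db_1\wedge\dots\wedge db_m$ to $D(b_1,\dotsc,b_m)$. This map satisfies the stated formula, and so is onto $V_k$.
\end{proof}

\begin{lem}\label{gen}
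Let $L=k(\theta)$ be a finite simple extension. As an abelian group, $\Omega^m_L$ is generated by forms $a\dlog z_1\wedge\dots\wedge\dlog z_m$ in which at most one of $a,z_1,\dotsc,z_m$ lies outside $k$.
\end{lem}

\begin{proof}
We may assume $m\ge1$ and $r=[L:k]>1$. The $L$-vector space $\Omega^1_L$ is spanned by $d\theta$ and the $\dlog z$ with $z\in k^\times$. So it suffices to treat the forms
$$a\,d\theta\wedge\dlog z_2\wedge\dots\wedge\dlog z_m,\qquad a\in L,\ z_i\in k^\times.$$
If $k$ is finite, then $d\theta=0$. Otherwise choose distinct $c_1,\dotsc,c_r\in k$. Write $a\prod_i(\theta-c_i)=F(\theta)$ with $F\in k[u]$ of degree $<r$. The partial fraction expansion of $F(u)/\prod_i(u-c_i)$ gives $a=\sum_ia_i/(\theta-c_i)$ with $a_i\in k$. Since $dc_i\in L\cdot\Omega^1_k$, we find
$$a\,d\theta=\sum_i a_i\dlog(\theta-c_i)+\sum_i\frac{a_i}{\theta-c_i}\,dc_i.$$
Here $dc_i=c_i\dlog c_i$ if $c_i\ne0$, and $dc_i=0$ otherwise. After wedging with $\dlog z_2\wedge\dots\wedge\dlog z_m$, every term has the required shape.
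\end{proof}

\begin{prop}\label{surj}
$V_k=SH^n(k,n)$. Thus $\phi_k:\Omega^m_k\to SH^n(k,n)$ is surjective.
\end{prop}

\begin{proof}
Let $L/k$ be finite and simple. By Lemma \ref{gen} and Proposition \ref{phi} over $L$, the group $V_L$ is generated by symbols with at most one entry outside $k$. By Proposition \ref{multi}, $\tr_{L/k}V_L\subset V_k$. The same inclusion follows for any finite extension, as it is a tower of simple ones. Finally, a closed point $x$ is the push-forward of a rational point over $L=k(x)$, whose class lies in $V_L$ by Lemma \ref{rational}.
\end{proof}

\section{The main theorem}

We recall the trace and the residue theorem for absolute differential forms, see \cite[\S\S16--17]{K} and \cite[\S2.6]{IR}. For every finite extension $L/k$ there is a trace $\Tr_{L/k}:\Omega^\bullet_L\to\Omega^\bullet_k$. It is $\Omega^\bullet_k$-linear, transitive in towers, and equal to the usual trace in degree $0$. Let $X$ be a regular integral projective curve over $k$ with function field $K$. For each closed point $P\in X$ there is an additive map $\Res_P:\Omega^n_K\to\Omega^{n-1}_k$, and
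\begin{gather}
\Res_P(\dlog f\wedge\eta)=v_P(f)\Tr_{k(P)/k}\eta(P),\qquad f\in K^\times,\ \eta\in\Omega^{n-1}_{\sO_{X,P}},\label{local}\\
\sum_{P\in X}\Res_P\omega=0,\qquad\omega\in\Omega^n_K.\label{global}
\end{gather}
(In \cite{IR} the ground field is finitely generated over a perfect field. That case suffices for Lemma \ref{res} below: a curve and the points of its boundary are defined over a finitely generated subfield of $k$, and their traces commute with the base change to $k$.)

Let $t_0,\dotsc,t_r$ be nonzero elements of a field with sum zero, and define $\gamma(t_0,\dotsc,t_r)$ by \eqref{gamma} with $n=r$. Expanding the wedge product shows that
\begin{equation}\label{gamma2}
\gamma(t_0,\dotsc,t_r)=\frac{(-1)^r}{t_0}\,\dlog\frac{t_1}{t_r}\wedge\dots\wedge\dlog\frac{t_{r-1}}{t_r}.
\end{equation}
For $r\ge2$ this form is skew-symmetric in $t_0,\dotsc,t_r$. Indeed, \eqref{gamma} is visibly skew-symmetric in $t_1,\dotsc,t_r$. With $y_i=t_i/t_r$, the form \eqref{gamma2} is
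$$\frac{(-1)^r}{t_r}\,\frac{dy_1\wedge\dots\wedge dy_{r-1}}{y_0y_1\cdots y_{r-1}},$$
which changes sign on exchanging $t_0$ and $t_1$ because $dy_0+\dots+dy_{r-1}=0$.

For a closed point $x\in Q^n$ in good position put $\rho(x)=\Tr_{k(x)/k}\gamma(x)$, and extend $\rho$ additively.

\begin{lem}\label{res}
If $C\subset Q^{n+1}$ is a curve in good position, then $\rho(\partial C)=0$.
\end{lem}

\begin{proof}
Let $X$ be the regular projective model of $C$, and $\tilde C\subset X$ the normalization of $C$. We compute the residues of $\omega=\gamma(t_0,\dotsc,t_{n+1})\in\Omega^n_{k(C)}$.

Let $P\notin\tilde C$. As $C$ is closed in $Q^{n+1}$, some $t_i$ has a pole at $P$. By skew-symmetry we may assume $i=0$. Write each $t_h/t_{n+1}$ in \eqref{gamma2} as a unit times a power of a uniformizer at $P$. Then $\omega$ becomes an integral combination of terms $\dlog f\wedge t_0^{-1}\eta$ with $\eta$ regular at $P$. Since $t_0^{-1}$ vanishes at $P$, \eqref{local} gives $\Res_P\omega=0$.

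Let $P\in\tilde C$. By good position there is an index $j$ such that all $t_i$ with $i\ne j$ are units at $P$. Call these units $s_0,\dotsc,s_n$, in their given order. Skew-symmetry and \eqref{gamma2} give
$$\omega=(-1)^{j-1}\gamma(s_0,t_j,s_1,\dotsc,s_n)=(-1)^j\dlog\frac{t_j}{s_n}\wedge\eta,$$
where
$$\eta=\frac{(-1)^n}{s_0}\,\dlog\frac{s_1}{s_n}\wedge\dots\wedge\dlog\frac{s_{n-1}}{s_n}$$
is regular at $P$. If $t_j(P)\ne0$, the residue is zero by \eqref{local}. If $t_j(P)=0$, then $P$ lies over a point $x$ of the $j$-th face, and $\eta(P)$ is the image of $\gamma(x)$. Hence
$$\Res_P\omega=(-1)^jv_P(t_j)\Tr_{k(P)/k}\gamma(x)=(-1)^jv_P(t_j)\,[k(P):k(x)]\,\rho(x).$$
The multiplicity of $x$ in $\partial_jC$ is $\sum_{P\mapsto x}v_P(t_j)[k(P):k(x)]$. So the residues add up to $\rho(\partial C)$, which vanishes by \eqref{global}.
\end{proof}

\begin{thm}\label{main}
For every field $k$ and every $n\ge1$, the map $\rho$ induces an isomorphism
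$$SH^n(k,n)\cong\Omega^{n-1}_k,$$
with inverse $\phi_k$.
\end{thm}

\begin{proof}
By Lemma \ref{res}, $\rho$ is defined on $SH^n(k,n)$. By Proposition \ref{surj}, $\phi_k$ is surjective. It remains to see that $\rho\circ\phi_k$ is the identity, and we check this on $a\dlog z_1\wedge\dots\wedge\dlog z_m$ with $a\ne0$ and all $z_i\ne1$. At the point \eqref{point},
$$t_0=-\frac1a,\qquad\frac{t_i}{t_n}=\frac{-1}{z_i\,u_{i+1}\cdots u_m}\quad(1\le i\le m).$$
Each $\dlog u_h$ is a multiple of $\dlog z_h$. So in the wedge product \eqref{gamma2}, working from the last factor to the first, all the terms $\dlog u_h$ drop out. Hence
$$\gamma(p(a;z))=(-1)^n(-a)(-1)^m\dlog z_1\wedge\dots\wedge\dlog z_m=a\dlog z_1\wedge\dots\wedge\dlog z_m.\qedhere$$
\end{proof}

\begin{rmk}
The proof also gives the complements in \cite[Lemma 2.5, Proposition 4.4]{BE}. Since $SH^n(k,n)=V_k$, this group is generated by $k$-rational points, and $\star$ is a $k$-vector space structure on it for which $\rho$ is linear. By transitivity of the trace, $\rho$ carries $\tr_{L/k}$ to $\Tr_{L/k}$ for every finite extension, separable or not.
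\end{rmk}

\end{document}
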